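# The $L\Sigma$-depth of Rosenthal compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés and Krupski constructed a separable Rosenthal compactum that is not an $L\Sigma(\le\omega)$-space. Two steps of $L\Sigma$-decomposition, rather than one, are needed to reduce their space to metrizable pieces. We determine exactly how many steps a Rosenthal compactum can need. For separable Rosenthal compacta the possible values are precisely the countable ordinals, and each is attained by a first countable space. For arbitrary Rosenthal compacta they are precisely the ordinals $\le\omega_1$, and each is attained by a Corson compactum. We also obtain a nonmetrizable, separable, first countable Rosenthal compactum that lies in $L\Sigma(\mathcal K)$ only if it embeds in a member of $\mathcal K$. All results are in ZFC.

## 1. Introduction

Compact spaces are Hausdorff. A *Rosenthal compactum* is a compact space that embeds in $B_1(X)$, the space of Baire class one functions on a Polish space $X$ with the pointwise topology. A *Corson compactum* is a compact space that embeds in the set of countably supported elements of some $\mathbb R^\Gamma$.

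A set-valued map is *usco* if it is upper semicontinuous and has compact, possibly empty, values. A *splitting* of a compact space $Y$ is an usco map from a separable metrizable space onto $Y$. Following Kubiś, Okunev and Szeptycki [KOS], we write $Y\in L\Sigma(\mathcal K)$ if $Y$ has a splitting with all values in the class $\mathcal K$. When $\mathcal K$ is the class of metrizable compacta, this class is written $L\Sigma(\le\omega)$.

### Previous results

Every compact set of functions with countably many discontinuities on a Polish space is in $L\Sigma(\le\omega)$ [KOS, Proposition 2.14]. It was asked in [KOS, Question 7.6] whether every Rosenthal compactum is. Avilés and Krupski [AK] gave two counterexamples: a separable one, $KA$, and a Corson one, $KB$.

Both lie in the next class, $L\Sigma(L\Sigma(\le\omega))$. For $KB$ this is proved in [AK]. For $KA$ it holds because each fibre of the centre map of [AK, Section 3] has a finite-to-one continuous map to a circle. The countable lexicographic powers of $[0,1]$, which are Rosenthal [AT], give nothing further, since they are all in $L\Sigma(\le\omega)$ [AK, Section 6].

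To my knowledge, no Rosenthal compactum was previously shown to lie outside $L\Sigma(L\Sigma(\le\omega))$, and no upper bound for the iteration was known.

### Depth

To iterate transfinitely, consider the following game on a compact space $K$. Put $K_0=K$. In round $\xi$:

- *Splitter* plays a splitting $p_\xi:M_\xi\to K_\xi$;
- *Chooser* picks $z_\xi\in M_\xi$, and we put $K_{\xi+1}=p_\xi(z_\xi)$.

At limit stages, $K_\lambda=\bigcap_{\xi<\lambda}K_\xi$.

The **depth** $d(K)$ is the least ordinal $\alpha$ such that Splitter has a strategy ensuring that $K_\alpha$ is metrizable. It exists, because Splitter can embed $K$ in a cube and fix one coordinate in each round. We have
$$d(K)\le1\iff K\in L\Sigma(\le\omega),\qquad d(K)\le2\iff K\in L\Sigma(L\Sigma(\le\omega)),$$
and so on. In this language, the examples of [AK] have depth exactly $2$.

### New results

**Theorem A.** *The depths of separable Rosenthal compacta are exactly the countable ordinals. More precisely:*

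1. *Every separable Rosenthal compactum has countable depth.*
2. *For every $\alpha<\omega_1$ there is a separable, first countable, zero-dimensional compact subspace of $B_1(2^\omega)$ of depth $\alpha$.*

Part (2) strengthens the main example of [AK] from depth $2$ to every countable depth. Part (1) shows that this is optimal. It also gives a positive answer to the transfinite form of the question of [KOS] for separable spaces. The examples with $\alpha\geq 2$ cannot be hereditarily separable, since hereditarily separable Rosenthal compacta are at most two-to-one preimages of metrizable compacta [T2].

Without separability, the exact bound is a tree. For a strategy $\sigma$ of Splitter, let $T(\sigma)$ be the tree of all sequences $(z_\eta)_{\eta<\xi}$, $\xi<\omega_1$, of Chooser's moves against $\sigma$ for which $K_\xi$ is nonmetrizable. For trees, write $T\le T'$ if there is a strictly increasing map $T\to T'$. Let $w\mathbb Q$ be the tree of all strictly increasing transfinite sequences of rationals, ordered by extension.

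**Theorem B.** *The depths of Rosenthal compacta are exactly the ordinals $\le\omega_1$. More precisely:*

1. *On every Rosenthal compactum $K$, Splitter has a strategy $\sigma$ with $T(\sigma)\le w\mathbb Q$. In particular $d(K)\le\omega_1$.*
2. *For every $\alpha\le\omega_1$ there is a Corson compactum $R_\alpha\subseteq B_1(2^\omega)$ of depth $\alpha$.*
3. *On $R_{\omega_1}$, every strategy $\sigma$ satisfies $w\mathbb Q\le T(\sigma)$.*

Several consequences can be stated without the game. Call a class $\mathcal K$ of compact spaces *stable* if it is closed under closed subspaces, continuous images and countable products, and contains every compact member of $L\Sigma(\mathcal K)$. The stable class generated by a one-point space already contains all compact $L\Sigma(\le\omega)$-spaces, as well as $KA$ and $KB$. Say that $\mathcal K$ is *closed under extensions* if a compact space $K$ belongs to $\mathcal K$ whenever there is a continuous $f:K\to L$ with $L$ and all fibres of $f$ in $\mathcal K$.

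**Theorem C.**

1. *There is a nonmetrizable, separable, first countable Rosenthal compactum $S$ such that every splitting of $S$ has a value containing a copy of $S$. Likewise, every splitting of $R_{\omega_1}$ has a value containing a copy of $R_{\omega_1}$.*
2. *The stable class generated by any countable family of separable Rosenthal compacta omits some separable, first countable Rosenthal compactum.*
3. *The Rosenthal compactum $R_{\omega_1}$ is not in the smallest stable class that contains all separable Rosenthal compacta and is closed under extensions.*
4. *Some separable, first countable Rosenthal compactum outside $L\Sigma(\le\omega)$ has a continuous two-to-one map onto a space in $L\Sigma(\le\omega)$.*

### Sources of ideas

The Baire category argument in Section 4, and the use of a family of finite character in Section 6, develop ideas from Examples A and B of [AK]. The spaces of Section 4 are iterated resolutions in the sense of Fedorchuk [F]. The derivative in Section 3 is in the spirit of Bourgain's index [B] and of the work of Debs and Pol on convergence in Rosenthal compacta [D, P]. Section 5 iterates a relativized form of the cover in [KOS, Proposition 2.14]. Measuring long games by trees follows [HV]. A different transfinite cut-and-choose game on topological spaces is studied in [CCS].

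### Standard facts used

- **(F1)** Rosenthal compacta are sequentially compact [R].
- **(F2)** A real function on a Polish space is of Baire class one if and only if preimages of open sets are $F_\sigma$. This holds if and only if its restriction to every nonempty closed set has a point of continuity [Ke, §24].
- **(F3)** Countably many real Borel functions on a Polish space become continuous in some finer Polish topology [Ke, 13.11].
- **(F4)** A well-founded analytic relation on a Polish space has countable rank [Ke, 31.1].
- **(F5)** (Kurepa; see [T1].) The tree $w\mathbb Q$ is not *special*, that is, it is not a countable union of antichains.

## 2. Splittings and strategies

Let $\mathcal C$ be a family of closed subsets of a nonempty compact space $Y$. The *cell* of $y\in Y$ is the set of points of $Y$ that lie in every member of $\mathcal C$ containing $y$. A set $P$ *decides* a set $C$ if $P\subseteq C$ or $P\cap C=\emptyset$. The first lemma is standard (cf. [KOS]).

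**Lemma 2.1.**

(a) *If $\mathcal C$ is countable, its cells are exactly the values of some splitting of $Y$.*

(b) *For every splitting $p:M\to Y$ there is a countable family $\mathcal C$ of closed subsets of $Y$ with the following property: every nonempty $P\subseteq Y$ that decides all members of $\mathcal C$ is contained in a value of $p$.*

*Proof.* (a) Write $\mathcal C=\{C_n:n\in\omega\}$. Let $M=\{\{n:y\in C_n\}:y\in Y\}\subseteq2^\omega$ and $p(z)=Y\cap\bigcap_{n\in z}C_n$. If $p(z)$ lies in an open set $U$, then so does a finite subintersection. Hence $p(z')\subseteq U$ for all $z'$ near $z$.

(b) Let $\mathcal B$ be a countable base of $M$ and let $\mathcal C=\{\overline{p(B)}:B\in\mathcal B\}$. By regularity and upper semicontinuity, $p(z)=\bigcap_{z\in B\in\mathcal B}\overline{p(B)}$. Choose $z$ such that $p(z)$ meets $P$. Each set in this intersection meets $P$, and therefore contains $P$. ∎

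Compositions and countable products of usco maps are usco, and so are inverses of continuous maps between compact spaces. This gives two operations on strategies.

*Transfer.* Let $q$ be an usco map from a compact space $L$ onto $K$, and let $\sigma$ be a strategy on $L$. Splitter can play $q\circ p$ on $K$ whenever $\sigma$ plays $p$. The same moves of Chooser then give $K_\xi=q(L_\xi)$ for all $\xi$. At limit stages this follows from compactness, because each set $\{x:y\in q(x)\}$ is closed.

*Product.* Given strategies on spaces $K^n$, $n\in\omega$, Splitter can play on $\prod_nK^n$ the product of the prescribed splittings. The set at stage $\xi$ is then $\prod_nK^n_\xi$.

**Proposition 2.2.**

(a) *For $\omega\le\gamma<\omega_1$, the class of compact spaces of depth $\le\gamma$ is stable.*

(b) *Let $\mathcal S$ be the class of compact spaces on which Splitter has a strategy $\sigma$ with $T(\sigma)$ special. Then $\mathcal S$ is stable, is closed under extensions, and contains all spaces of countable depth.*

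*Proof.* In both parts, transfer handles continuous images. It also handles closed subspaces $K\subseteq L$, using $q(x)=\{x\}\cap K$.

(a) Product strategies handle countable products. If $K$ has a splitting whose values have depth $\le\gamma$, then $d(K)\le1+\gamma=\gamma$.

(b) Trees of countable height are special, so $\mathcal S$ contains all spaces of countable depth.

Let $\sigma$ be the product of strategies $\sigma_n$ with special trees. Then $T(\sigma)$ is the union over $n$ of the sets of positions at which $K^n_\xi$ is nonmetrizable. The $n$-th of these sets has a strictly increasing map to $T(\sigma_n)$. Preimages of antichains under such maps are antichains, so $T(\sigma)$ is special.

Suppose $K$ has a splitting with values in $\mathcal S$. Splitter plays it, and then follows a strategy with a special tree on the chosen value. The resulting tree consists of at most a root and a family of mutually incomparable special trees. Hence it is special.

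Finally, let $f:K\to L$ be continuous with fibres in $\mathcal S$, and let $\sigma$ witness $L\in\mathcal S$. Splitter transfers $\sigma$ along $f^{-1}$ until the first stage $\xi$ at which $L_\xi$ is metrizable. If $K_\xi\neq\emptyset$, he next plays $z\mapsto f^{-1}(z)$, $z\in L_\xi$, and then follows a strategy with a special tree on the chosen fibre. The resulting tree is covered by $T(\sigma)$, one antichain, and a family of mutually incomparable special trees. ∎

## 3. Separable Rosenthal compacta have countable depth

We prove Theorem A(1). Let $K\subseteq B_1(X)$ be nonempty, compact and separable. Take a dense sequence $(f_n)$ in $K$ in which every term is repeated infinitely often. By (F3) we may assume that all $f_n$ are continuous. Fix a complete compatible metric and a countable base $\mathcal V$ on $X$.

Let $\omega^*$ be the space of nonprincipal ultrafilters on $\omega$. The map
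$$\Phi:\omega^*\to K,\qquad \Phi(u)=\lim_{n\to u}f_n,$$
is continuous and onto. For rationals $a<b$ and $W\subseteq X$, put
$$N_{<a}(W)=\{n:\exists x\in W\ f_n(x)<a\},\qquad N_{>b}(W)=\{n:\exists x\in W\ f_n(x)>b\},$$
and $N_{ab}(W)=N_{<a}(W)\cap N_{>b}(W)$. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

**Step 1: a uniform bound.** Fix rationals $a<b$. On the Polish space $[\omega]^\omega\times X^\omega$, put $(A,\mathbf x)\lhd_{ab}(A',\mathbf y)$ if $A=A'$ and
$$A\subseteq^*N_{ab}(V\cap\operatorname{ran}\mathbf x)\quad\text{for every }V\in\mathcal V\text{ that meets }\operatorname{ran}\mathbf y.$$
All quantifiers here are countable, so the relation is Borel. We claim that it is well-founded.

Suppose that $(A,\mathbf x^{k+1})\lhd_{ab}(A,\mathbf x^k)$ for all $k$, and let $D=\bigcup_k\operatorname{ran}\mathbf x^k$. Then $A\subseteq^*N_{ab}(V\cap D)$ for every open $V$ meeting $D$. We can therefore choose, level by level, numbers $n_0<n_1<\cdots$ in $A$ and open sets $V_s$, $s\in2^{<\omega}$, all meeting $D$, such that for $|s|=k$:

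- $\overline{V_{s^\frown i}}\subseteq V_s$ and $\operatorname{diam}V_{s^\frown i}\le2^{-k}$ for $i=0,1$;
- $f_{n_k}<a$ on $V_{s^\frown0}$ and $f_{n_k}>b$ on $V_{s^\frown1}$.

For each $c\in2^\omega$ there is a point $x\in\bigcap_kV_{c|k}$. It satisfies $f_{n_k}(x)<a$ when $c(k)=0$, and $f_{n_k}(x)>b$ when $c(k)=1$. So $(f_{n_k})$ has no pointwise convergent subsequence, contrary to (F1). This proves the claim.

By (F4), we can fix $\gamma<\omega_1$ greater than the ranks of all the countably many relations $\lhd_{ab}$.

**Step 2: a derivative along an ultrafilter.** For $u\in\omega^*$ define closed sets $D^{ab}_\xi(u)\subseteq X$ as follows. Start with $D_0^{ab}(u)=X$, take intersections at limits, and put
$$D^{ab}_{\xi+1}(u)=D^{ab}_\xi(u)\setminus\bigcup\{V\in\mathcal V:N_{ab}(V\cap D^{ab}_\xi(u))\notin u\}.$$

We claim that $D_\gamma^{ab}(u)=\emptyset$. Suppose not, and abbreviate $D_\xi=D_\xi^{ab}(u)$. For each $\xi\le\gamma$ choose a sequence $\mathbf x^\xi$ dense in $D_\xi$. There are only countably many sets $N_{ab}(V\cap D_\xi)$ with $V\in\mathcal V$ and $\xi<\gamma$. Choose an infinite $A\subseteq\omega$ almost contained in all those that belong to $u$.

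Let $\xi<\eta\le\gamma$, and let $V\in\mathcal V$ meet $\operatorname{ran}\mathbf x^\eta$. Then $V$ meets $D_{\xi+1}$, so $N_{ab}(V\cap D_\xi)\in u$. Since the $f_n$ are continuous, this set equals $N_{ab}(V\cap\operatorname{ran}\mathbf x^\xi)$. Hence $(A,\mathbf x^\xi)\lhd_{ab}(A,\mathbf x^\eta)$ whenever $\xi<\eta\le\gamma$. Thus $(A,\mathbf x^\gamma)$ has rank at least $\gamma$, a contradiction.

**Step 3: the strategy.** Splitter maintains decreasing nonempty closed sets $Z_\xi\subseteq\omega^*$, starting with $Z_0=\omega^*$, such that:

- $K_\xi=\Phi(Z_\xi)$;
- for all $\eta\le\xi$ and $a<b$, the set $D^{ab}_\eta(u)$ has the same value $D^{ab}_\eta$ for every $u\in Z_\xi$.

In round $\xi$, let $\mathcal N_\xi$ be the countable family of all sets
$$N_{<a}(V\cap D_\xi^{ab}),\qquad N_{>b}(V\cap D_\xi^{ab})\qquad(V\in\mathcal V,\ a<b\text{ rational}).$$
Let $\phi_\xi:Z_\xi\to2^{\mathcal N_\xi}$ record which of these sets belong to $u$. This map is continuous. Splitter plays $z\mapsto\Phi(\phi_\xi^{-1}(z))$ on the compact metrizable space $\phi_\xi(Z_\xi)$. After Chooser picks $z_\xi$, put $Z_{\xi+1}=\phi_\xi^{-1}(z_\xi)$. Since $z_\xi$ determines every $D^{ab}_{\xi+1}$, both conditions are preserved. At limits take intersections; the first condition then persists by compactness.

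We show that $K_\gamma$ is a single point. Otherwise there are $u,v\in Z_\gamma$, $x\in X$ and rationals $a,b$ with
$$\Phi(u)(x)<a<b<\Phi(v)(x).$$
By Step 2, $x\in D^{ab}_\xi\setminus D^{ab}_{\xi+1}$ for some $\xi<\gamma$. For every $V\in\mathcal V$ containing $x$ we have $N_{<a}(V\cap D_\xi^{ab})\in u$ and $N_{>b}(V\cap D_\xi^{ab})\in v$. As $\phi_\xi(u)=\phi_\xi(v)$, both sets belong to $u$. Hence $x\in D^{ab}_{\xi+1}$, a contradiction.

Therefore $d(K)\le\gamma$. ∎

## 4. Separable examples of every countable depth

### The spaces $S_\theta$

Fix a dense sequence $(e_k)$ in $2^\omega$. Every tail of it is also dense. For each countable limit ordinal $\lambda>0$, fix nonempty finite sets $F^\lambda_0\subseteq F^\lambda_1\subseteq\cdots$ with union $\lambda$ and with strictly increasing maxima. For $\lambda=\omega n$, $1\le n<\omega$, take
$$F_k^{\omega n}=\{\omega j+i:j<n,\ i\le k\}.\tag{1}$$

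Let $\theta$ be an infinite countable ordinal. In this section $\lambda$ always denotes zero or a limit ordinal, $i$ is finite, and $2^\theta$ has the product topology.

For $x,y\in2^\theta$, define $g_x(y)\in2^\theta$ by recursion on $\lambda$. For $\lambda+i<\theta$, put
$$g_x(y)(\lambda+i)=\begin{cases}y(\lambda+i)&\text{if }x|\lambda=y|\lambda,\\ e_k(i)&\text{otherwise, where $k$ is least with }g_x(y)|F^\lambda_k\ne x|F^\lambda_k.\end{cases}$$
In the second case such a $k$ exists. Indeed, if $\delta<\lambda$ is the first place where $x$ and $y$ differ, the first clause makes $g_x(y)$ agree with $y$ up to and including $\delta$.

The definition gives the following properties.

- **(G1)** $g_x(x)=x$. If $y\ne x$, then $y$ and $g_x(y)$ first differ from $x$ at the same place.
- **(G2)** The coordinates of $g_x(y)$ below $\lambda+\omega$ depend only on $y$ and $x|\lambda$.
- **(G3)** $g_x(y)|\delta=g_{x|\delta}(y|\delta)$ for $\omega\le\delta\le\theta$.

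Let $S_\theta$ be the set $2^\theta$ with the weakest topology making all the maps $g_x:S_\theta\to2^\theta$ continuous.

For a binary sequence $s$ of length $|s|\le\theta$, let $[s]$ be the set of $y\in S_\theta$ extending $s$. By (G1),
$$[s]=\{y:g_x(y)\text{ extends }s\}\qquad\text{for every }x\in[s].\tag{2}$$
In particular, $[s]$ is closed in $S_\theta$.

**Lemma 4.1.** *The space $S_\theta$ is compact, first countable and zero-dimensional, and it embeds in $B_1(2^\omega)$.*

*Proof.* Zero-dimensionality is clear. Since $g_x^{-1}(x)=\{x\}$, the space is Hausdorff and its points are $G_\delta$. So first countability will follow from compactness.

Let $u$ be an ultrafilter on $S_\theta$. Define $z\in2^\theta$ recursively by
$$z(\lambda+i)=\lim_{y\to u}g_x(y)(\lambda+i),\qquad\text{where }x\in[z|\lambda].$$
By (G2), the choice of $x$ does not matter. Now fix an arbitrary $x\in 2^\theta$. We show by induction on $\lambda$ that
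$$\lim_{y\to u}g_x(y)(\lambda+i)=g_x(z)(\lambda+i).$$
If $x|\lambda=z|\lambda$, both sides equal $z(\lambda+i)$. Otherwise, let $k$ be least with $g_x(z)|F_k^\lambda\ne x|F_k^\lambda$. By the induction hypothesis, $g_x(y)|F_k^\lambda=g_x(z)|F_k^\lambda$ for $u$-almost all $y$. For such $y$ we have $y|\lambda\ne x|\lambda$ by (G1), and the second clause applies with the same $k$. So both sides equal $e_k(i)$. Thus $u$ converges to $z$, and $S_\theta$ is compact.

Next fix $y$. We show by induction on $\lambda$ that, for $\varepsilon\in\{0,1\}$, the set
$$\{x\in2^\theta:g_x(y)(\lambda+i)=\varepsilon\}$$
is $F_\sigma$ in $2^\theta$. The part where $x|\lambda=y|\lambda$ is closed. The remaining part is the union, over those $k$ with $e_k(i)=\varepsilon$, of the sets
$$\{x:k\text{ is least with }g_x(y)|F^\lambda_k\ne x|F^\lambda_k\}.$$
Each of these is obtained by finite unions and intersections from clopen sets and sets $\{x:g_x(y)(\delta)=\varepsilon'\}$ with $\delta<\lambda$. Hence it is $F_\sigma$, which completes the induction.

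Fix a topological embedding $j:2^\theta\to\mathbb R$. By (F2), the function $\hat y(x)=j(g_x(y))$ is of Baire class one on $2^\theta\cong2^\omega$. By the definition of the topology of $S_\theta$, the map $y\mapsto\hat y$ is an embedding. ∎

The next lemma is the essential difference between $S_\theta$ and a lexicographic product.

**Lemma 4.2.** *Suppose $\lambda\le|s|<\lambda+\omega\le\theta$, and let $U\subseteq S_\theta$ be an open set meeting $[s]$. Then $[t]\subseteq U$ for some extension $t$ of $s$ by finitely many terms. In particular, $S_\theta$ is separable.*

*Proof.* Among the extensions $t$ of $s$ with $[t]\subseteq U$, choose one of least length. Such extensions exist, since any point of $U\cap[s]$ is one.

Suppose that $|t|\ge\lambda+\omega$. Write $|t|=\mu+n$, where $\mu\geq\lambda+\omega$ is a limit ordinal and $n<\omega$. Fix $x\in[t]$. By (2), the closed sets
$$W_k=\{y:g_x(y)\text{ agrees with }x\text{ on }F^\mu_k\cup[\mu,\mu+n)\}$$
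decrease to $[t]$. By compactness, $W_l\subseteq U$ for some $l$.

Choose $k>l$ such that $m=\max F^\mu_k\ge|s|$ and $e_k(i)=x(\mu+i)$ for all $i<n$. Put
$$t'=(x|m)^\frown(1-x(m)).$$
Let $y\in[t']$. By (G1), $g_x(y)$ first differs from $x$ at $m$. So it agrees with $x$ on $F^\mu_{k-1}$ but not on $F^\mu_k$. Consequently $g_x(y)(\mu+i)=e_k(i)=x(\mu+i)$ for $i<n$, and $y\in W_l$.

Thus $[t']\subseteq U$. But $t'$ extends $s$ and $|t'|=m+1<\mu$, which contradicts the choice of $t$.

Taking $s=\emptyset$, we see that choosing one point from each $[t]$, $t\in2^{<\omega}$, gives a countable dense set. ∎

**Lemma 4.3.** *Suppose $|s|=\lambda$, $\lambda+\omega\le\theta$, and $Y\subseteq S_\theta$ is a closed set containing $[s]$. Then every splitting of $Y$ has a value containing $[s']$ for some extension $s'$ of $s$ of length $\lambda+\omega$.*

*Proof.* Let $\{C_n:n\in\omega\}$ be given by Lemma 2.1(b), and put $s_0=s$. Given $s_n$, choose a proper finite extension $s_{n+1}$ such that $[s_{n+1}]$ decides $C_n$. If $[s_n]\subseteq C_n$, any such extension works. Otherwise apply Lemma 4.2 to $S_\theta\setminus C_n$.

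For $s'=\bigcup_ns_n$, the nonempty set $[s']$ decides every $C_n$. So it lies in a value of the splitting. ∎

**Proposition 4.4.** *The depth of $S_\theta$ is the least $\alpha$ with $\theta\le\omega\alpha+\omega$.*

*Proof.* Let $|s|=\lambda\le\theta$. For $y\in[s]$, let $\pi_s(y)$ be the restriction of $y$ to $[\lambda,\lambda+\omega)\cap\theta$. For any $x\in[s]$, this equals the corresponding restriction of $g_x(y)$. So $\pi_s$ is a continuous map from $[s]$ to a metrizable compactum.

If $\theta\le\lambda+\omega$, then $\pi_s$ is injective and $[s]$ is metrizable. If $\lambda+\omega<\theta$, then $[s]$ is not metrizable. Indeed, otherwise $y\mapsto\{y\}$ would be a splitting of $[s]$, whereas Lemma 4.3 gives a value with at least two points.

Let $\alpha$ be as in the statement. By playing the maps $\pi_s^{-1}$, Splitter ensures that $K_\xi=[s_\xi]$ with $|s_\xi|=\omega\xi$ for all $\xi\le\alpha$. Then $K_\alpha$ is metrizable.

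Conversely, against any strategy, Lemma 4.3 lets Chooser build an increasing sequence $(s_\xi)_{\xi<\alpha}$ with $|s_\xi|=\omega\xi$ and $[s_\xi]\subseteq K_\xi$. At limits she takes the union of the earlier sequences. Then $K_\xi$ is nonmetrizable for every $\xi<\alpha$. ∎

Taking $\theta=\omega\alpha+\omega$ in Lemmas 4.1 and 4.2 and Proposition 4.4 proves Theorem A(2).

## 5. The upper bound without separability

We prove Theorem B(1). Let $K\subseteq B_1(X)$ be compact, and let $\mathcal V$ be a countable base of $X$. For closed $Y\subseteq K$ and rationals $a<b$, put
$$E_{ab}(Y)=\overline{\{x\in X:f(x)<a\text{ and }g(x)>b\text{ for some }f,g\in Y\}}.$$
Enumerate the triples $(a,b,V)$, with $a<b$ rational and $V\in\mathcal V$, as $(a_i,b_i,V_i)$, $i\in\omega$. Define
$$h(Y)=\sum\{2^{-i}:V_i\cap E_{a_ib_i}(Y)=\emptyset\}.$$
If $Y'\subseteq Y$, then $E_{ab}(Y')\subseteq E_{ab}(Y)$ for all $a<b$, so $h(Y')\ge h(Y)$.

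When the current set is $Y$, the strategy $\sigma$ uses Lemma 2.1(a) to play the cells of the countable family of closed sets
$$\{g\in Y:g\ge a\text{ on }V\cap E_{ab}(Y)\},\qquad\{g\in Y:g\le b\text{ on }V\cap E_{ab}(Y)\}.$$

Suppose that $|Y|>1$ and that Chooser picks the cell $Y'$ of some $f\in Y$. Some set $E=E_{ab}(Y)$ is nonempty. By (F2), $f|E$ has a point of continuity $x$. Since $f(x)>a$ or $f(x)<b$, there is $V\in\mathcal V$ containing $x$ such that either $f\ge a$ on $V\cap E$ or $f\le b$ on $V\cap E$. Every $g\in Y'$ satisfies the same inequality. Hence $V$ misses $E_{ab}(Y')$, although it meets $E_{ab}(Y)$. Therefore $h(Y')>h(Y)$.

Fix an enumeration of $\mathbb Q$. To a position of length $\xi$ in $T(\sigma)$ assign the sequence $(r_\eta)_{\eta<\xi}$, where $r_\eta$ is the first rational in the interval $(h(K_\eta),h(K_{\eta+1}))$. This is a strictly increasing map $T(\sigma)\to w\mathbb Q$.

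Since $w\mathbb Q$ has no uncountable chain, every play reaches a metrizable set at a countable stage. So $d(K)\le\omega_1$. ∎

## 6. Corson examples of every depth up to $\omega_1$

### The spaces $R_\alpha$

Fix $\alpha\le\omega_1$. Let $\Gamma$ be the tree of all sequences
$$s=((q_\xi,n_\xi))_{\xi<|s|}\quad\text{in }\mathbb Q\times\omega$$
such that $|s|\le\omega\alpha$ and the $q_\xi$ are strictly increasing. The *cone* $\langle s\rangle$ is the set of all extensions of $s$ in $\Gamma$, including $s$ itself. The map $s\mapsto\operatorname{ran}s$ is injective, and we use it to regard $\Gamma$ as a subspace of the Cantor set $2^{\mathbb Q\times\omega}$.

Call $A\subseteq\Gamma$ **admissible** if it satisfies the following condition.

> Whenever $A$ meets the cones of two distinct immediate successors of a node $s$, these successors are $s^\frown(q,0)$ and $s^\frown(q,n)$ for some $q$ and some $n\ge1$, and $|A\cap\langle s^\frown(q,0)\rangle|\le n$.

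A set is admissible if and only if all its finite subsets are. So the family $R_\alpha$ of admissible sets is a compact subspace of $2^\Gamma$. It contains $\emptyset$ and all singletons.

An admissible set $A$ meets the cones of at most two immediate successors of any node. Moreover,
$$\{t\in\Gamma:A\cap\langle t\rangle\text{ is infinite}\}\text{ is a chain.}\tag{3}$$
To see this, apply admissibility at the longest common initial segment of two incomparable nodes.

**Lemma 6.1.** *Every admissible set is scattered. Consequently, $R_\alpha$ is a Corson compactum and embeds in $B_1(2^\omega)$.*

*Proof.* It suffices to find an isolated point in an admissible set $B$ with at least two elements. Let $s$ be the longest common initial segment of the members of $B$. The immediate successors of $s$ whose cones meet $B$ all use the same rational $q$. For each of them,
$$B\cap\langle s^\frown(q,n)\rangle=\{t\in B:(q,n)\in\operatorname{ran}t\},$$
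and this set is clopen in $B$. If there are two such successors, one of these clopen sets is finite and nonempty. If there is only one, then $s\in B$ by the maximality of $s$, and $s$ is isolated in $B$.

A scattered subset $A$ of the Cantor set is countable, and its trace on every perfect set is relatively nowhere dense. So the restriction of $\chi_A$ to any nonempty closed set has a point of continuity. By (F2), $\chi_A$ is of Baire class one. ∎

### The lower bound

A *pair* is $(A,s)$ with $s\in\Gamma$ and $A\subseteq\Gamma\setminus\langle s\rangle$. It determines the nonempty closed set
$$P(A,s)=\{A\cup B:B\subseteq\langle s\rangle\text{ is admissible}\}\subseteq2^\Gamma.$$
In particular $P(\emptyset,\emptyset)=R_\alpha$. Say that $(A',s')$ *refines* $(A,s)$ if $A\subseteq A'$, $s'$ extends $s$, and $P(A',s')\subseteq P(A,s)$.

Consider a sequence of pairs $(A_\xi,s_\xi)$ of countable limit length, each refining the earlier ones. Then
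$$(A,s)=\Big(\bigcup_\xi A_\xi,\ \bigcup_\xi s_\xi\Big)\text{ is a pair refining all of them.}\tag{4}$$
Indeed, $s\in\Gamma$ and $A\cap\langle s\rangle=\emptyset$. For admissible $B\subseteq\langle s\rangle$, the set $A\cup B$ is the limit of the sets $A_\eta\cup B\in P(A_\eta,s_\eta)$. It therefore lies in each closed set $P(A_\xi,s_\xi)$.

**Lemma 6.2.** *Let $(A,s)$ be a pair with $|s|<\omega\alpha$, let $q$ be a rational greater than all rationals in $s$, and let $C\subseteq2^\Gamma$ be closed. Then $(A,s)$ has a refinement $(A',s^\frown(q,n))$ such that $P(A',s^\frown(q,n))$ decides $C$.*

*Proof.* If $P(A,s^\frown(q,0))\subseteq C$, take $A'=A$ and $n=0$.

Otherwise there is an admissible $B\subseteq\langle s^\frown(q,0)\rangle$ with $A\cup B\notin C$. Choose a finite $F\subseteq\Gamma$ such that no member of $C$ has the same trace on $F$ as $A\cup B$. Choose $n>|F|$ such that $\langle s^\frown(q,n)\rangle$ misses $F$, and put $A'=A\cup(B\cap F)$.

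Let $B'\subseteq\langle s^\frown(q,n)\rangle$ be admissible. Then $(B\cap F)\cup B'$ is admissible. At the node $s$ this holds because $|B\cap F|\le n$. At every other node, either at most one successor cone is met, or only one of the two admissible sets is involved. Hence $A'\cup B'\in P(A,s)$.

Also, $A'\cup B'$ has the same trace on $F$ as $A\cup B$, so it does not belong to $C$. ∎

Fix nonempty open intervals $J_r\subseteq(-\infty,0)$, $r\in\mathbb Q$, such that $J_r$ lies to the left of $J_{r'}$ whenever $r<r'$. For example, use the bounded complementary intervals of a Cantor set in $[-2,-1]$.

**Lemma 6.3.** *Let $\sigma$ be a strategy of Splitter on $R_\alpha$. To every $w\in w\mathbb Q$ of length $\beta<\alpha$ one can assign a sequence $\mathbf z(w)$ of $\beta$ moves of Chooser against $\sigma$ so that:*

(a) *$\mathbf z(w|\xi)=\mathbf z(w)|\xi$ for $\xi\le\beta$;*

(b) *after these moves, $K_\beta\supseteq P(A,s)$ for some pair $(A,s)$ such that $|s|=\omega\beta$ and all rationals in $s$ are negative.*

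*Proof.* Write $w=(r_\xi)_{\xi<\beta}$. Chooser builds successively refining pairs $(A_\xi,s_\xi)$, $\xi\le\beta$, such that
$$P(A_\xi,s_\xi)\subseteq K_\xi,\qquad |s_\xi|=\omega\xi,$$
and all rationals in $s_\xi$ lie in $\bigcup_{\eta<\xi}J_{r_\eta}$. She starts with $(\emptyset,\emptyset)$ and uses (4) at limits.

In round $\xi$, let $\{C_k:k\in\omega\}$ be the family given by Lemma 2.1(b) for Splitter's move. Choose rationals $q_0<q_1<\cdots$ in $J_{r_\xi}$. Apply Lemma 6.2 successively to $(q_k,C_k)$, $k\in\omega$, and then apply (4). This gives a refinement $(A_{\xi+1},s_{\xi+1})$ with $|s_{\xi+1}|=\omega\xi+\omega$, such that $P(A_{\xi+1},s_{\xi+1})$ decides every $C_k$. Chooser picks a value of the splitting that contains this set.

Make all choices by choice functions fixed in advance. Then the first $\xi$ moves depend only on $w|\xi$, which gives (a). ∎

In (b), the cone $\langle s\rangle$ is uncountable, since $\omega\beta+\omega\le\omega\alpha$. So $\{A\cup\{t\}:t\in\langle s\rangle\}$ is an uncountable discrete subspace of $K_\beta$, and $K_\beta$ is not metrizable.

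Every countable ordinal is the length of a member of $w\mathbb Q$. Hence
$$d(R_\alpha)\ge\alpha.$$
For $\alpha=\omega_1$, the map $w\mapsto\mathbf z(w)$ is a strictly increasing map $w\mathbb Q\to T(\sigma)$. This proves Theorem B(3).

### The upper bound

It remains to show that $d(R_\alpha)\le\alpha$. For $\alpha=\omega_1$ this follows from Section 5, so let $\alpha<\omega_1$.

As long as $K_\xi$ is nonmetrizable, Splitter maintains a countable set $Q_\xi\subseteq\Gamma$ and a node $s_\xi$ of length $\omega\xi$, extending the earlier ones, such that
$$B\subseteq Q_\xi\cup\langle s_\xi\rangle\qquad\text{for all }B\in K_\xi.\tag{5}$$
He starts with $Q_0=\emptyset$ and $s_0=\emptyset$, and takes unions at limits.

In round $\xi<\alpha$, let $E$ be the countable set of extensions of $s_\xi$ by finitely many terms, including $s_\xi$ itself. Splitter plays the cells of the countable family of closed sets
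$$\{B\in K_\xi:B\cap\langle t\rangle\cap V=\emptyset\},\qquad t\in E,\quad V\subseteq2^{\mathbb Q\times\omega}\text{ clopen}.$$

Suppose Chooser picks the cell of $A\in K_\xi$. By (3), the set
$$H=\{t\in E:A\cap\langle t\rangle\text{ is infinite}\}$$
is a chain. Clopen sets separate points from finite sets. So every $B\in K_{\xi+1}$ satisfies $B\cap\langle t\rangle\subseteq A$ for all $t\in E\setminus H$.

Put $Q_{\xi+1}=Q_\xi\cup A\cup E$, which is countable by Lemma 6.1. If $B\in K_{\xi+1}$ and $r\in B\setminus Q_{\xi+1}$, then $r$ extends $s_\xi$ by infinitely many terms, and $r|(\omega\xi+i)\in H$ for every $i<\omega$. There are two cases.

- If $H$ is finite, no such $r$ exists. All members of $K_{\xi+1}$ are then subsets of the countable set $Q_{\xi+1}$, so $K_{\xi+1}$ is metrizable.
- If $H$ is infinite, then (5) holds at $\xi+1$ with $s_{\xi+1}=\bigcup H$.

If the construction reaches stage $\alpha$, then $\langle s_\alpha\rangle=\{s_\alpha\}$, and (5) shows that $K_\alpha$ is metrizable. This completes the proof of Theorem B. ∎

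## 7. Proof of Theorem C

**(1)** Let $S=S_{\omega^2}$. It is a separable, first countable Rosenthal compactum, and it is nonmetrizable by Proposition 4.4. By Lemma 4.3, every splitting of $S$ has a value containing $[s]$ for some $s\in2^\omega$.

The choice of the sets $F_k^{\omega n}$ in equation (1) gives, by induction on the blocks $[\omega n,\omega n+\omega)$,
$$g_{s^\frown x}(s^\frown y)=s^\frown g_x(y)\qquad(x,y\in2^{\omega^2}).$$
So the bijection $s^\frown y\mapsto y$ from $[s]$ to $S$ is continuous. By compactness it is a homeomorphism.

For $R_{\omega_1}$, apply Lemma 6.3 with $\beta=1$. Every splitting has a value containing some $P(A,s)$, where all rationals in $s$ are negative. Fix an order isomorphism of $\mathbb Q$ onto the positive rationals, and let $t^+$ be the result of applying it to the rationals in $t\in\Gamma$. The injection $t\mapsto s^\frown t^+$ carries admissible sets to admissible subsets of $\langle s\rangle$. Hence
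$$B\mapsto A\cup\{s^\frown t^+:t\in B\}$$
embeds $R_{\omega_1}$ in $P(A,s)$.

**(2)** By Theorem A(1), the depths of the given spaces are bounded by some infinite $\gamma<\omega_1$. By Proposition 2.2(a), every space in the stable class they generate has depth at most $\gamma$. Theorem A(2) provides a separable, first countable Rosenthal compactum of depth $\gamma+1$.

**(3)** By Theorem A(1) and Proposition 2.2(b), the class in question is contained in $\mathcal S$. By Theorem B(3) and (F5), no strategy on $R_{\omega_1}$ has a special tree. So $R_{\omega_1}\notin\mathcal S$.

**(4)** The restriction map $S_{\omega\cdot2+1}\to S_{\omega\cdot2}$ is onto and exactly two-to-one. It is continuous by (G3). By Proposition 4.4, its domain has depth $2$ and its range has depth $1$. ∎
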